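# Learning SFD Mixture Models without Sparse Fourier Transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalavasis, Kothari, Li and Zampetakis showed that a mixture of $k$ translations of a distribution $D$ on $\mathbb R^d$ can be learned in polynomial time when the characteristic function of $D$ decays slowly. We give a short, self-contained proof of their theorem, with the sample bound they state.

The main observation is that slow Fourier decay forces $D$ to put inverse-polynomial mass on a tiny ball, even in high dimensions. After a shift, the sample therefore already contains a point near every mean. A Gaussian deconvolution estimate identifies these points, and a closed formula corrects them. When $D$ is not symmetric and cannot be sampled, a short grid search supplies the points instead.

## 1 Introduction

Let $D$ be a known distribution on $\mathbb R^d$, and let $D(\mu)$ be the law of $\mu+X$ for $X\sim D$. We call $\mu$ the mean, although we assume no moments. Given samples from
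$$\mathcal M=\sum_{j\in[k]}w_jD(\mu_j),$$
the task is to estimate the means and the weights. For Gaussians this can take super-polynomially many samples once the separation is $o(\sqrt{\log k})$ [RV17]. Kalavasis, Kothari, Li and Zampetakis [KKLZ26] identified a class of distributions with no such threshold.

**Slow Fourier Decay.** Write $\phi_D(t)=\mathbb E_{X\sim D}[e^{i\langle t,X\rangle}]$ and $\rho(T)=\inf_{\|t\|\le T}|\phi_D(t)|$.

**Definition 1** (Slow Fourier Decay [KKLZ26])**.** $D$ is *SFD* with constants $c_0\in(0,1]$ and $c_1,c_2\ge0$ if $\rho(T)\ge c_0d^{-c_1}T^{-c_2}$ for all $T\ge1$.

For example, the Laplace distribution has $\phi_D(t)=2/(2+\|t\|^2)$, so it is SFD with $c_1=0$ and $c_2=2$.

**Our Results.** We give a new proof of the main theorem of [KKLZ26], which is Theorem 1.1 there and is stated formally as their Theorem 3.1.

**Theorem 1.1** (Informal, see Theorem 3.1)**.** *Let $D$ be SFD. Suppose the means are $\gamma$-separated and have norm at most $B$, and the weights are at least $w_{\min}$. Then all means and weights can be found to accuracy $\varepsilon$, with probability $1-\delta$, using*
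$$n=\widetilde O\left(\frac{\mathrm{poly}(d,1/\gamma)\,B^2\log(1/\delta)}{w_{\min}^2\varepsilon^2}\right)\tag{1}$$
*samples and $\mathrm{poly}(n)$ time.*

Our proof replaces $B^2$ in the sample bound by a logarithm. If $D$ is symmetric or can be sampled, $B$ disappears from both the sample size and the running time. The only outside results we use are Hoeffding's inequality and the tail bound for the norm of a Gaussian vector.

**Comparison with [KKLZ26].** The original proof has three layers:

1. It reworks the analysis of the sparse Fourier transform of Price and Song [PS15], with its filters, hashing and voting, for a different noise model.
2. It runs that algorithm along $d+1$ nearby directions and matches the outputs.
3. It boosts the success probability with a clustering procedure.

We need none of these. That proof also takes $T\gtrsim d^3B/(\gamma w_{\min})$ and at least $T^{2c_2}/\varepsilon^2$ samples, so as written it gives $B/w_{\min}$ the exponent $2c_2$. We prove (1) as stated. We do not reprove the other results of [KKLZ26], such as the near-linear-time sparse Fourier transform.

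**Comparison with [QGRDZ22].** Our algorithm is closest to that of Qiao, Guruganesh, Rawat, Dubey and Zaheer. They use samples as candidate means, and test each candidate by averaging the deconvolved characteristic function over truncated Gaussian frequencies. We take both ideas from them.

The cost of their method depends on the chance that a sample lands near its mean, and for this reason [KKLZ26] regard it as inherently exponential in $d$. Our main point is that under SFD this chance is inverse polynomial, after a suitable shift. The correction formula in Section 2.3 then gives the dependence $w_{\min}^{-2}\varepsilon^{-2}$ in (1).

### 1.1 Technical Overview

Both of our probabilistic tools come from the identity
$$\mathbb E_{Z\sim\mathcal N(0,I)}\big[e^{i\langle Z,v\rangle}\big]=e^{-\|v\|^2/2},\tag{2}$$
which has no dimension-dependent factor.

**Step I: Listing candidates.** For independent $X,X'\sim D$, the difference $X-X'$ has characteristic function $|\phi_D|^2$. This is nonnegative and not too small, so (2) shows that $X-X'$ is tiny with inverse-polynomial probability. Hence polynomially many points $Y-X'$, with $Y\sim\mathcal M$, include one near each mean.

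For the Laplace distribution the small ball is easy to see directly. There $X=\sqrt W Z$ with $W$ exponential, and one small value of $W$ shrinks all coordinates at once.

**Step II: Reading off the parameters.** Dividing by $\phi_D$ and using (2), we can evaluate a sum of narrow Gaussian bumps, with a bump of height $w_j$ at each $\mu_j$. We greedily pick one high candidate on each bump. The logarithm of a bump is a quadratic with known leading term, so $d+1$ values determine its center and height.

### 1.2 Open Questions

**Open Problem #1.** Suppose $D$ is not symmetric and is accessible only through $\phi_D$. Can the sample bound of Theorem 3.1 be achieved with running time polylogarithmic in $B$?

### 1.3 Related work

**Fourier-Based Methods.** The estimator of Lemma 2.2 is a randomized deconvolution kernel estimator [SC90], in essentially the form used in [QGRDZ22]. The super-resolution algorithm of Huang and Kakade [HK15] is another route to polynomial bounds. Its analysis needs the conditioning of random Vandermonde matrices and the stability of tensor decomposition. Its guarantee also loses additional powers of $k$, so it does not give (1).

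**Other Ingredients.** Bounding small-ball probabilities by integrals of characteristic functions is classical [Ess68], and Lemma 2.1 is a Gaussian-weighted bound of this kind. Fitting a Gaussian peak through its logarithm is standard in signal processing [CSHS86]. Section 3.2 combines random projection of a mixture [Das99] with the prefix search of Goldreich and Levin [GL89] and Kushilevitz and Mansour [KM93].

## 2 Algorithmic Tools for SFD Distributions

As in [KKLZ26], algorithms work with real numbers, can evaluate $\phi_D$, and are given $k$ and the lower bounds $\gamma$ and $w_{\min}$. We may assume $\gamma\le1$. Implicit constants depend on $c_0,c_1,c_2$. The notation $\widetilde O$ hides powers of $\log(2d/(\gamma w_{\min}\varepsilon))$, and hence of $\log k$, since $k\le1/w_{\min}$.

Fix
$$\eta=\frac{\varepsilon w_{\min}}{10^4\sqrt d},\qquad R=\sqrt{2\ln(1/\eta)},\qquad \sigma=\frac{\gamma}{4R},\qquad \nu_j=\frac{\mu_j}{\sigma}.$$
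Then $e^{-R^2/2}=\eta$, $R>4$ and $\sigma<1$. The rescaled means $\nu_j$ are $4R$-separated.

### 2.1 Small Balls from Slow Fourier Decay

**Lemma 2.1** (SFD $\Rightarrow$ Small Balls)**.** *Let $D$ be SFD and let $X,X'\sim D$ be independent. Then*
$$\Pr[\|X-X'\|\le\sigma]\ge p,\qquad\text{where}\quad 1/p=\widetilde O\big(d^{2c_1+c_2}\gamma^{-2c_2}\big).$$
*If $D$ is symmetric about $0$, the same bound holds with $X'$ replaced by $0$.*

*Proof.* Let $V=X-X'$, let $u\ge1$, and put $s=u/\sigma$. Markov's inequality gives $\|Z\|^2\le2d$ with probability at least $1/2$. By (2),
$$\Pr[\|V\|\le\sigma]+e^{-u^2/2}\ \ge\ \mathbb E\,e^{-s^2\|V\|^2/2}\ =\ \mathbb E\,|\phi_D(sZ)|^2\ \ge\ \tfrac12\rho\big(s\sqrt{2d}\big)^2\ \ge\ \beta u^{-2c_2},$$
where $\beta=\frac12c_0^2d^{-2c_1}\big(\sigma^2/(2d)\big)^{c_2}\le\frac12$. Take $u=C\sqrt{\ln(1/\beta)}$. For a large enough $C=C(c_2)$, the term $e^{-u^2/2}$ is at most half of the right-hand side. So $p=\frac12\beta u^{-2c_2}$ works.

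If $D$ is symmetric, then $\phi_D$ is real. It is also continuous, nowhere zero and equal to $1$ at the origin, so $0<\phi_D\le1$. Thus $\phi_D\ge\phi_D^2$, and the display holds for $V=X$ with "$\ge$" in place of "$=$". ∎

### 2.2 Deconvolution with a Gaussian Kernel

For a matrix $A\in\mathbb R^{r\times d}$ and a point $x\in\mathbb R^r$, define
$$F_A(x)=\sum_{j\in[k]}w_je^{-\|x-A\mu_j\|^2/2}.$$
Outside Section 3.2 we only need $A=I/\sigma$. From independent $Y_\ell\sim\mathcal M$ and $Z_\ell\sim\mathcal N(0,I_r)$, form the estimate
$$\widehat F_A(x)=\frac1N\sum_{\ell=1}^N\mathrm{Re}\left(\frac{e^{i\langle Z_\ell,\,AY_\ell-x\rangle}}{\phi_D(A^\top Z_\ell)}\right)\mathbf 1\big[\|Z_\ell\|\le\sqrt r+R\big].$$

**Lemma 2.2** (Deconvolution)**.** *If $T\ge\|A\|(\sqrt r+R)$, then for every fixed $x$,*
$$\Pr\big[|\widehat F_A(x)-F_A(x)|>2\eta\big]\le2\exp\big(-N\eta^2\rho(T)^2/2\big).$$

*Proof.* Given $Z_\ell$, the fraction has expectation $\sum_jw_je^{i\langle Z_\ell,A\mu_j-x\rangle}$. This has modulus at most $1$, and by (2) its mean is $F_A(x)$. By Gaussian concentration [BLM13, Theorem 5.6], the bias is therefore at most
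$$\Pr[\|Z_\ell\|>\sqrt r+R]\le e^{-R^2/2}=\eta.$$
Each summand has absolute value at most $1/\rho(T)$. Hoeffding's inequality bounds the probability of a further deviation of $\eta$ as claimed. ∎

### 2.3 From Candidates to Parameters

Call a finite list $L\subset\mathbb R^d$ *good* if it contains a point within distance $1$ of each $\nu_j$. Its other points are arbitrary. Let $e_1,\dots,e_d$ be the standard basis.

> **Algorithm 1: Peak picking.** Given a list $L$ and a function $\widehat F$, repeat $k$ times:
>
> 1. Pick $x\in L$ maximizing $\widehat F(x)$.
> 2. Set $\widehat v_a=\frac12+\ln\widehat F(x+e_a)-\ln\widehat F(x)$ for each $a\in[d]$.
> 3. Output $\widehat\mu=\sigma(x+\widehat v)$ and $\widehat w=\widehat F(x)\,e^{\|\widehat v\|^2/2}$.
> 4. Delete from $L$ all points within distance $2R$ of $x$.

**Lemma 2.3** (Peak Picking)**.** *Suppose $L$ is good, and $|\widehat F-F_{I/\sigma}|\le2\eta$ at all points $x$ and $x+e_a$ with $x\in L$ and $a\in[d]$. Then, up to order, the outputs of Algorithm 1 satisfy $\|\widehat\mu_j-\mu_j\|\le\varepsilon$ and $|\widehat w_j-w_j|\le\varepsilon$ for all $j$.*

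*Proof.* Let $g_j(y)=w_je^{-\|y-\nu_j\|^2/2}$. If $\nu_j$ is a nearest mean to a queried point $y$, the other means are at distance at least $2R$ from $y$. Together they contribute at most $\eta$ to $F_{I/\sigma}(y)$, so
$$|\widehat F(y)-g_j(y)|\le3\eta.\tag{3}$$

*Each pick is within distance $2$ of a new mean.* Assume this for the earlier picks, and call their means *found*. All points within $R$ of a found mean have been deleted, since $R+2\le 2R$. No point within $1$ of an unfound mean has been deleted, since $4R-3>2R$.

Let $x$ be the current pick and $\nu_j$ a nearest mean to it. For any unfound $\nu_{j'}$, compare $x$ with a list point within $1$ of $\nu_{j'}$. Applying (3) at both points gives
$$g_j(x)\ge e^{-1/2}w_{j'}-6\eta\ge w_{j'}/2.$$
In particular $g_j(x)>\eta$, so $\|x-\nu_j\|<R$ and $\nu_j$ is unfound. We may therefore take $j'=j$. This gives $e^{-\|x-\nu_j\|^2/2}\ge1/2$, and so $\|x-\nu_j\|\le2$.

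*The outputs are accurate.* The vector $v=\nu_j-x$ satisfies the exact identities
$$v_a=\tfrac12+\ln g_j(x+e_a)-\ln g_j(x),\qquad w_j=g_j(x)\,e^{\|v\|^2/2}.$$
The points $x$ and $x+e_a$ lie within $3$ of $\nu_j$. At these points (3) applies and $g_j\ge e^{-9/2}w_j\ge w_{\min}/100$. Hence $\widehat F$ has relative error at most $0.03\varepsilon/\sqrt d$ there, and $|\ln\widehat F-\ln g_j|\le0.06\varepsilon/\sqrt d$.

It follows that $\|\widehat v-v\|\le0.12\varepsilon$, so $\|\widehat\mu-\mu_j\|\le\varepsilon$. Since $\|v\|+\|\widehat v\|\le5$, we also have
$$|\ln\widehat w-\ln w_j|\le0.06\varepsilon+\tfrac52(0.12\varepsilon)\le\varepsilon/2.$$
Thus $|\widehat w-w_j|\le(e^{\varepsilon/2}-1)w_j\le\varepsilon$. ∎

## 3 Application: Learning Mixture Models

**Theorem 3.1.** *Let $D$ be SFD. Let $\mathcal M=\sum_{j\in[k]}w_jD(\mu_j)$ have weights at least $w_{\min}$ and means at pairwise distance at least $\gamma\in(0,1]$. Let $\varepsilon,\delta\in(0,1)$. In each setting below, there is an algorithm that takes*
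$$n=\widetilde O\left(\frac{d^{1+2c_1+c_2}\log(2/\delta)}{\gamma^{2c_2}\,w_{\min}^2\,\varepsilon^2}\right)\tag{4}$$
*samples from $\mathcal M$ and outputs $\{(\widehat w_j,\widehat\mu_j)\}_{j\in[k]}$ such that, with probability at least $1-\delta$, some permutation $\pi$ satisfies*
$$\max_j\|\mu_j-\widehat\mu_{\pi(j)}\|\le\varepsilon,\qquad\max_j|w_j-\widehat w_{\pi(j)}|\le\varepsilon.$$

*(a) $D$ is symmetric about $0$, or the algorithm can draw from $D$. The running time is $\mathrm{poly}(n)$.*

*(b) The algorithm accesses $D$ only through $\phi_D$, and is given $B\ge\max_j\|\mu_j\|$. Here (4) has an extra factor $\log(2+B)$, and the running time is $\mathrm{poly}(n,B/\gamma)$.*

Setting (b) is that of [KKLZ26]. To recover (1), note that $\gamma\le2B$ as soon as there are two means. So $n(2B/\gamma)^2$ has the form (1), it is at least our sample size, and our running time is polynomial in it.

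### 3.1 Candidates from the Sample

*Proof of Theorem 3.1(a).* **Step I.** Draw $m=\lceil\ln(2k/\delta)/(w_{\min}p)\rceil$ independent pairs $Y_\ell\sim\mathcal M$ and $X'_\ell\sim D$, taking $X'_\ell=0$ in the symmetric case. Let
$$L=\{(Y_\ell-X'_\ell)/\sigma:\ell\in[m]\}.$$
By Lemma 2.1, each entry is within $1$ of a given $\nu_j$ with probability at least $w_{\min}p$. So $L$ is good except with probability $ke^{-mw_{\min}p}\le\delta/2$.

**Step II.** Let $T=(\sqrt d+R)/\sigma=\widetilde O(\sqrt d/\gamma)$. Form $\widehat F=\widehat F_{I/\sigma}$ from
$$N=\left\lceil\frac{2}{\eta^2\rho(T)^2}\ln\frac{4(d+1)|L|}{\delta}\right\rceil$$
fresh samples, and run Algorithm 1. By Lemma 2.2 and a union bound, $\widehat F$ is $2\eta$-accurate at all $(d+1)|L|$ required points, except with probability $\delta/2$. Lemma 2.3 gives the conclusion.

SFD gives $\rho(T)^{-2}=\widetilde O(d^{2c_1+c_2}\gamma^{-2c_2})$, so $m+N$ satisfies (4). The running time is polynomial in $d$, $k$, $|L|$ and $N$. ∎

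### 3.2 Candidates from the Characteristic Function Alone

For part (b), only Step I changes. We project to about $\log k/\log\log k$ dimensions, search a grid there one coordinate at a time, and lift the results back.

**Lemma 3.2** (Grid Search)**.** *In setting (b), one can compute a list of at most $\mathrm{poly}(k)/w_{\min}$ points that is good with probability at least $1/2$. The sample and time bounds are those of Theorem 3.1(b) with constant $\delta$.*

*Proof.* **Projection.** Let $q$ be the least positive integer with $q^q\ge k$. Then $q=O(\log 2k)$ and $(4q)^q=\mathrm{poly}(k)$. Let $P=q^2G/\sigma$, where $G$ is a $q\times d$ matrix of independent standard Gaussians.

For $j\ne j'$, the coordinates of $P(\mu_j-\mu_{j'})$ are independent Gaussians with standard deviation at least $4Rq^2$. They all lie in $[-2R,2R]$ with probability at most $(0.4/q^2)^q\le0.4/k^2$. By a union bound and Markov's inequality, with probability at least $0.7$,
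$$\|P\mu_j-P\mu_{j'}\|>2R\ \text{ for all }j\ne j',\qquad\|G\|_{\mathrm F}^2\le10qd.\tag{5}$$

Let $P_r$ consist of the first $r$ rows of $P$. Put $\kappa=R\sqrt d$, and for $a\in[d]$ let $P^{(a)}$ be $P$ with the row $\kappa e_a^\top/\sigma$ appended. Under (5), these $q+d$ matrices have norm at most
$$\Lambda=\big(q^2\sqrt{10qd}+\kappa\big)/\sigma=\widetilde O(\sqrt d/\gamma).$$

**The test.** Let $\Gamma=\frac1q\mathbb Z\cap[-\Lambda B-1,\Lambda B+1]$, and let $T=\Lambda(\sqrt{q+1}+R)$. Form $\widehat F_A$ for each of these matrices $A$, all from the same $O(\eta^{-2}\rho(T)^{-2}q\log(d|\Gamma|))$ samples. We evaluate these estimates only when needed.

Apply Lemma 2.2 with a union bound over at most $(q+d)|\Gamma|^{q+1}$ pairs of a matrix and a grid point. With probability at least $0.9$, every estimate is $2\eta$-accurate at every point with coordinates in $\Gamma$. Assume this and (5).

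Say that a grid point $x$ *passes for $A$* if $\widehat F_A(x)\ge w_{\min}/2$. The test has two properties:

- (i) The coordinatewise rounding of $A\mu_j$ to the grid passes. Indeed, rounding moves it by at most $\sqrt{q+1}/(2q)\le1$, and $e^{-1/2}w_{\min}-2\eta\ge w_{\min}/2$.
- (ii) A passing point has $F_A(x)\ge w_{\min}/4>\eta$, so it lies within $R$ of some $A\mu_{j'}$.

**Search.** Let $S_0$ contain only the empty vector. For $r=1,\dots,q$, let $S_r$ be the set of points of $S_{r-1}\times\Gamma$ that pass for $P_r$. By (i) and induction, $S_q$ contains the rounding of each $P\mu_j$.

The sum of a nonnegative unimodal function over $\frac1q\mathbb Z$ is at most its maximum plus $q$ times its integral. So (ii) gives
$$\frac{w_{\min}}4|S_r|\le\sum_{x\in\Gamma^r}F_{P_r}(x)\le\big(1+\sqrt{2\pi}\,q\big)^r\le(4q)^q.$$
If this bound on $|S_r|$ or the bound on $\|G\|_{\mathrm F}$ is violated, the algorithm stops and returns the list $\{0\}$. The size and time bounds therefore hold on every run.

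**Lifting.** For each $x\in S_q$ and each $a\in[d]$, look for $z_a\in\Gamma$ such that $(x,z_a)$ passes for $P^{(a)}$. If all $d$ searches succeed, add $z/\kappa$ to the list.

Suppose $x$ is the rounding of $P\mu_j$. All the searches succeed by (i). By (ii), $(x,z_a)$ is within $R$ of $(P\mu_{j'},\kappa\nu_{j',a})$ for some $j'$. Then $\|P\mu_{j'}-P\mu_j\|\le R+1$, so (5) forces $j'=j$. Hence
$$|z_a/\kappa-\nu_{j,a}|\le R/\kappa=1/\sqrt d\quad\text{for every }a.$$
So $\|z/\kappa-\nu_j\|\le1$, and the list is good. ∎

*Proof of Theorem 3.1(b).* Run Lemma 3.2 independently $\lceil\log_2(2/\delta)\rceil$ times, and let $L$ be the union of the lists. It is good except with probability $\delta/2$. Now apply Step II of Section 3.1. ∎
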